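\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{bm}
\usepackage{braket}

\begin{document}

\title{Optimal eraser for an unknown fine-structure splitting in quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Optical erasers remove a known exciton fine-structure splitting from the photon pairs of a quantum dot, but leave the random splitting caused by nuclear spins. We show that temporal-mode selective optics can erase this unknown part as well. A lossless stage lowers the leading hyperfine error of the rotating-waveplate eraser for every dot. A polarization-independent filter of $50\,\%$ efficiency suppresses this error from second to fourth order for any static splitting, and to sixth order when the static splitting vanishes. More generally, one fixed filter brings the infidelity below any $\varepsilon>0$ for all splittings up to $\delta_{\max}$ and all polarization axes. For exciton lifetime $\tau_X$ its efficiency is asymptotically $2/[\pi\delta_{\max}\tau_X/2\hbar+\ln\ln(1/\varepsilon)]$, whereas that of time gating falls as $\sqrt{\varepsilon}$. We prove that no which-path eraser does better, including the constant. These efficiencies assume timing by the first photon. Timing by the laser alone gives the same polarization state with an additional loss, which we calculate.
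\end{abstract}

\maketitle

The radiative cascade from the biexciton (XX) through the exciton (X) makes a semiconductor quantum dot (QD) a triggered source of polarization-entangled photons \cite{Benson}. A fine-structure splitting (FSS) of the exciton marks the two decay paths by color and lowers the time-averaged entanglement. Spectral filtering \cite{Akopian} and time gating \cite{Stevenson} recover it, but discard almost all pairs when a high fidelity is required. The FSS can also be tuned to zero in the sample \cite{Huber}, or compensated optically by frequency shifters and phase ramps \cite{Jones,Wang,Varo}. Fognini \emph{et al.} \cite{Fognini} proposed a lossless eraser based on rotating $\lambda/2$-waveplates, and Nassar \emph{et al.} \cite{Nassar} recently demonstrated optical compensation with an electro-optic modulator.

Tuning and compensation both require the size and the axis of the splitting to be known. The Overhauser field of the nuclear spins adds a splitting that is constant during one cascade but random over a measurement \cite{Welander}. Schimpf \emph{et al.} \cite{Schimpf} showed that it limits the fidelity even at zero FSS, and that it is often the dominant error in InGaAs QDs. Apart from time gating, the proposed remedies change the emitter: they shorten its lifetime, polarize or cool its nuclei, or engineer its hole states \cite{Welander,Schimpf,Ultimate}. An optical eraser for a splitting that is not known would avoid such changes.

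In this paper we construct such an eraser and determine the highest efficiency it can have. An unknown splitting moves the wrong Bell state into a different temporal mode, where it can be corrected or rejected. That a small displacement populates an orthogonal mode is familiar from superresolution imaging \cite{Tsang}. Mode filters have also been proposed for rejecting Raman noise in fiber sources \cite{Huang} and for purifying noisy single photons \cite{Gao}. Our filters differ in that they are deliberately mismatched to the emitted photon, so that both decay paths pass with the same amplitude. All results are analytical and refer to ideal components.

We begin with the error that present erasers leave behind. Times are measured in units of the exciton lifetime $\tau_X$ and energies in units of $\hbar/\tau_X$, and $\gamma=\tau_X/\tau_{XX}$ is the ratio of the two lifetimes. As in Ref.~\onlinecite{Schimpf}, the biexciton is prepared at time zero and the bright exciton evolves under a frozen Hamiltonian $\mathcal H=E\,\bm n\cdot\bm\sigma$. Here $\bm n$ is a unit vector, the Pauli matrices refer to the $H/V$ basis, and the splitting is $\delta=2\hbar|E|/\tau_X$. For a static FSS $E_0$ and an Overhauser shift $h$,
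\begin{equation}
\mathcal H=E_0\sigma_z+h\sigma_y,\qquad E^2=E_0^2+h^2 .
\label{equ:ham}
\end{equation}
Let $t_1$ and $t_2$ be the XX and X emission times, $t=t_2-t_1$ their difference, and $f(t)=e^{-t/2}$. For $t_1,t>0$ the two-photon amplitude is
\begin{equation}
\begin{split}
\Ket{\Psi(t_1,t_2)}&=\psi(t_1,t_2)\,\big(1\otimes e^{-i\mathcal Ht}\big)\Ket{\Phi}\\
&=\sqrt\gamma\,e^{-\gamma t_1/2}\big[c_E(t)\Ket{\Phi}-i\,s_E(t)\Ket{\Phi_{\bm n}}\big],
\end{split}
\label{equ:state}
\end{equation}
where $\psi=\sqrt\gamma\,e^{-\gamma t_1/2}f(t)$, $c_E=f\cos Et$, and $s_E=f\sin Et$. The target state is $\Ket{\Phi}=(\Ket{HH}+\Ket{VV})/\sqrt2$, and $\Ket{\Phi_{\bm n}}=(1\otimes\bm n\cdot\bm\sigma)\Ket{\Phi}$ is orthogonal to it. We describe a device by its efficiency $p$, the probability that it transmits the pair, and by the infidelity $\mathcal I=1-\Braket{\Phi|\rho|\Phi}$ of the transmitted, time-integrated polarization state $\rho$. Norms and scalar products of functions are those of $L^2$. Without any device, $\mathcal I=\|s_E\|^2=2E^2/(1+4E^2)$.

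Up to fixed waveplates, the erasers of Refs.~\onlinecite{Fognini,Varo,Nassar} replace $e^{-i\mathcal Ht}$ by
\begin{equation}
e^{iE_0\sigma_zt_2}e^{-i\mathcal Ht}e^{-iE_0\sigma_zt_1}=1-ih\,(k_x\sigma_x+k_y\sigma_y)+O(h^2t^2),
\label{equ:dyson}
\end{equation}
with real $k_x,k_y$ given by $k_y+ik_x=\int_{t_1}^{t_2}e^{2iE_0s}ds$. Since $k_x^2+k_y^2=\sin^2(E_0t)/E_0^2$ and the fidelity is even in $h$, the remaining error is
\begin{equation}
\mathcal I_{\rm wp}=\frac{2h^2}{1+4E_0^2}+O(h^4).
\label{equ:wp}
\end{equation}
For $E_0=0$ this is the hyperfine limit of a perfectly tuned QD. A time gate $t<T$ changes only its prefactor. At $p=1/2$ the gate leaves $\mathcal I\simeq(2-2\ln2-\ln^22)h^2=0.133\,h^2$. A short gate has $p\simeq T$ and $\mathcal I\simeq h^2T^2/3$, so its efficiency vanishes as $\sqrt{\mathcal I}$.

Equation~\ref{equ:wp} can be improved without losing a photon. Let $a(t_1)$ and $b(t_2)$ be the leading Schmidt modes of $\psi$, with Schmidt coefficient $\lambda$. Both are positive by the Perron--Frobenius theorem, because the reduced density matrices of $\psi$ have positive kernels. Behind the rotating waveplates we leave these two modes alone and flip the polarization in all other modes. That is, we apply the local unitaries
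\begin{equation}
U_{XX}=P_a+(1-P_a)\,\sigma_y^{T},\qquad U_X=P_b+(1-P_b)\,\sigma_y,
\label{equ:flip}
\end{equation}
where $P_a$ and $P_b$ project on $a$ and $b$. They need only be synchronized to the excitation laser.

The projector $\Pi=P_a(1-P_b)+(1-P_a)P_b$ selects the events in which exactly one photon is flipped. The error-free state is unchanged, because $\Pi\psi=0$ and a double flip preserves $\Ket{\Phi}$. A single flip turns the $\sigma_y$ error of equation~\ref{equ:dyson} into $\Ket{\Phi}$. The $\sigma_x$ error keeps its weight and stays orthogonal to the $\sigma_y$ error. Therefore
\begin{equation}
\mathcal I=\mathcal I_{\rm wp}-h^2\|\Pi k_y\psi\|^2+o(h^2).
\label{equ:gain}
\end{equation}
The gain is strictly positive for all $E_0$ and $\gamma$. Indeed, $\int a\,k_y\psi\,dt_1$ equals $\lambda b(t_2)$ times a weighted mean of $k_y$ over $0<t_1<t_2$. This mean is positive for small $t_2$ and tends to zero with $t_2$. The integral is thus not a multiple of $b$, and $P_a(1-P_b)k_y\psi\neq0$.

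The gain has a closed form for a tuned QD with the typical ratio $\gamma=2$. In the variables $x_j=e^{-t_j}\in(0,1)$, the amplitude $\psi$ becomes $\sqrt2$ on $x_2<x_1$. Then $a=\sqrt2\sin(\pi x/2)$, $b=\sqrt2\cos(\pi x/2)$, $\lambda^2=8/\pi^2$, and $k_y=\ln(x_1/x_2)$. Contracting $k_y\psi$ with $b$ and with $a$ gives $\lambda\alpha$ and $\lambda\beta$, where $\alpha(x)=\int_0^xa(y)\,dy/y$ and $\beta(x)=\int_x^1b(y)\,dy/y$. Integration by parts yields $\langle a,\alpha\rangle=\langle b,\beta\rangle=m$, $\|\beta\|^2=2m$, and $\|\alpha\|^2=2\,\mathrm{Si}^2(\pi/2)-2m$. Here $\mathrm{Si}$ is the sine integral and $m=(2/\pi)\,\mathrm{Si}(\pi)$. Hence
\begin{equation}
\|\Pi k_y\psi\|^2=\lambda^2\big(\|\alpha\|^2+\|\beta\|^2-2m^2\big)=\frac{16}{\pi^2}\big[\mathrm{Si}^2(\pi/2)-m^2\big]\approx0.79 .
\end{equation}
The error falls from $2h^2$ to $1.21\,h^2$ at unit efficiency.

Much larger gains become possible if some loss is accepted. The central component is a filter that transmits one normalized temporal mode $g$ of the X photon, whatever its polarization. For now we let the filter be \emph{triggered}, meaning that its mode is $g(t_2-t_1)$. The time $t_1$ can be registered when the XX photon is detected behind its polarization analyzer, while the X photon waits in a delay line. We will remove the need for this trigger below. According to equation~\ref{equ:state}, the transmitted state is $C(E)\Ket{\Phi}-iS(E)\Ket{\Phi_{\bm n}}$ with
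\begin{equation}
C=\langle g,c_E\rangle,\qquad S=\langle g,s_E\rangle,\qquad p=|C|^2+|S|^2,\qquad p\,\mathcal I=|S|^2 .
\label{equ:CS}
\end{equation}
Neither $p$ nor $\mathcal I$ depends on the axis $\bm n$.

For a QD with static FSS $E_0$ we take the normalized component of $c_{E_0}$ orthogonal to $s_{E_0}$,
\begin{equation}
g(t)=\sqrt2\,e^{-t/2}\left(\cos E_0t-\frac{\sin E_0t}{2E_0}\right),
\label{equ:mode}
\end{equation}
which becomes $(2-t)e^{-t/2}/\sqrt2$ at $E_0=0$. With $d=E^2-E_0^2$, an elementary integration gives
\begin{equation}
C(E)-iS(E)=\frac1{\sqrt2}\,\frac{1+2iE}{1+2iE-d}.
\label{equ:A}
\end{equation}
The static splitting is thus erased exactly, for any axis, with $p=1/2$. The Overhauser field enters through $d=h^2$. With $\Delta=(1+h^2)^2+4E_0^2$ we obtain, for all $h$,
\begin{equation}
p=\frac12+\frac{2h^2-h^4}{2\Delta},\qquad
\mathcal I=\frac{4E^2}{1+4E^2}\,\frac{h^4}{\Delta}\leq\frac{h^4}{1+4E_0^2}.
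\label{equ:filter}
\end{equation}
For every static FSS this is at most $h^2/2$ times the leading term of equation~\ref{equ:wp}. For a tuned QD, $\mathcal I\leq4h^6$.

Further orders can be canceled at little cost. The mode
\begin{equation}
g(t)=\sqrt{12/5}\,\left(1-\tfrac23t+\tfrac1{72}t^3\right)e^{-t/2}
\label{equ:cubic}
\end{equation}
is orthogonal to $tf$ and $t^3f$, as follows from $\int_0^\infty t^ke^{-t}dt=k!$. For small $E$ it gives $p\simeq5/12$ and $\mathcal I\simeq16E^{10}$. Table~\ref{tab:compare} compares the methods.

\begin{table}
\caption{Efficiency and infidelity, to leading order in the unknown shift $h$, for a QD without static FSS. The values $1.21$ and $0.25$ assume $\tau_X=2\tau_{XX}$.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{llcc}
Method & Timing reference & $p$ & $\mathcal I$\\
\hline
Tuning or existing erasers & none or laser & $1$ & $2h^2$\\
Time gate & XX photon & $1/2$ & $0.133\,h^2$\\
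\hline
Flip of equation~\ref{equ:flip} & laser & $1$ & $1.21\,h^2$\\
Optimal lossless eraser & XX photon & $1$ & $h^2$\\
Filter of equation~\ref{equ:mode} & XX photon & $1/2$ & $4h^6$\\
Filters of equations~\ref{equ:mode} and \ref{equ:uv} & laser & $0.25$ & $4h^6$\\
Filter of equation~\ref{equ:cubic} & XX photon & $5/12$ & $16h^{10}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next we ask what any eraser can achieve. Fix an axis $\bm n$. By a \emph{which-path eraser} we mean a quantum operation on one pair that does not depend on $E$ and that conserves, up to fixed waveplates, the two eigenpolarizations of the XX photon. It may be probabilistic, use ancillas and feed-forward, and act jointly on both photons. This class contains our filters and the optical schemes of Refs.~\onlinecite{Akopian,Stevenson,Jones,Wang,Varo,Fognini,Nassar}. It excludes operations that overwrite the polarization with entanglement from elsewhere, as well as protocols that use several pairs.

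We purify the successful branch of such an operation, and count the temporal degrees of freedom at the output as environment. The two decay paths enter with wave packets $c_E\mp is_E$. Their amplitudes to leave with both polarizations unchanged are $K_1(c_E-is_E)$ and $K_2(c_E+is_E)$, where $K_1$ and $K_2$ are contractions from $L^2(0,\infty)$ to the environment. Put $K_\pm=(K_1\pm K_2)/2$, so that $K_+^\dagger K_++K_-^\dagger K_-\leq1$. The amplitude of $\Ket{\Phi}$ is then $K_+c_E-iK_-s_E$, and that of $\Ket{\Phi_{\bm n}}$ is $K_-c_E-iK_+s_E$. If a bar denotes the mean over $\pm E$, the parallelogram law gives
\begin{equation}
\overline{p(1-\mathcal I)}=\|K_+c_E\|^2+\|K_-s_E\|^2,\qquad
\overline{p\,\mathcal I}\geq\|K_-c_E\|^2+\|K_+s_E\|^2 .
\label{equ:general}
\end{equation}
Erasure therefore amounts to telling $c_E$ from $s_E$.

This settles the lossless case. For any symmetric distribution of $E$, let $\Gamma$ be the average of $\Ket{c_E}\Bra{c_E}-\Ket{s_E}\Bra{s_E}$. Helstrom's bound \cite{Helstrom}, applied to the first relation in equation~\ref{equ:general}, limits the mean fidelity at $p=1$ to $(1+\mathrm{tr}|\Gamma|)/2$. The triggered unitary $K_1=1$, $K_2=\mathrm{sgn}\,\Gamma$, with $\mathrm{sgn}\,0=1$, attains this value.

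For an eraser with loss and $K_+f\neq0$, define $g=K_+^\dagger K_+f/\|K_+f\|$, and let $C=\langle g,c_E\rangle$ and $S=\langle g,s_E\rangle$ as before. Equation~\ref{equ:general} implies
\begin{equation}
\|g\|\leq1,\qquad |C(0)|^2=p(0)\,[1-\mathcal I(0)],\qquad |S(E)|^2\leq\overline{p\,\mathcal I}.
\label{equ:reduce}
\end{equation}
Suppose that $\mathcal I(0)=0$ and $p(0)=\eta\geq1/2$. The functions $f$ and $f_1=(1-t)f$ are orthonormal, and $S'(0)=\langle g,f-f_1\rangle$. Thus $|S'(0)|\geq\sqrt\eta-\sqrt{1-\eta}$, and
\begin{equation}
\overline{p\,\mathcal I}\big/\,\overline{p}\geq\left(1-\sqrt{1/\eta-1}\right)^2E^2+o(E^2).
\label{equ:tradeoff}
\end{equation}
The filter $g=\sqrt\eta\,f+\sqrt{1-\eta}\,f_1$ gives equality. At $\eta=1$ so does the unitary $K_1=1$, $K_2=2\Ket{f}\Bra{f}-1$. The best lossless eraser therefore halves the weak-noise error of a tuned QD, and $1/2$ is the largest efficiency at which its quadratic term can vanish.

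We now come to our main result, which does not assume a small splitting. Let $\eta^*(D,\varepsilon)$ be the supremum of $\min_{|E|\leq D}p(E)$ over all which-path erasers with $\mathcal I(E)\leq\varepsilon$ for every $|E|\leq D$. In physical units, $D=\delta_{\max}\tau_X/2\hbar$. Write $\ell=\ln(1/\varepsilon)$ and $L=D+\pi^{-1}\ln\ell$, and fix any $D_0>0$. Then, as $\varepsilon\to0$ and uniformly for $D_0\leq D\leq\ell$,
\begin{equation}
\eta^*(D,\varepsilon)=\frac{2}{\pi D+\ln\ln(1/\varepsilon)}\,\Big[1+O\big(L^{-1/2}\big)\Big].
\label{equ:main}
\end{equation}
The upper bound holds even if the axis is known. It is reached by a single triggered filter that works for all axes at once.

To construct this filter we prescribe its error amplitude $S$. Let $N=\lceil\ell\rceil$, $M=\cosh\pi D$, $w=\cosh\pi z$, and
\begin{equation}
S(z)=\frac{R(z)}{z},\qquad
R(z)=\frac{z^2}{z^2+1}\,\frac{w}{w+NM}\left(\frac{w}{w+M}\right)^{N}.
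\label{equ:R}
\end{equation}
In the strip $|\mathrm{Im}\,z|\leq1/2$ we have $\mathrm{Re}\,w\geq0$, so the last two factors have modulus at most one. Hence $S$ is odd, analytic, and $O(1/|z|)$ in the closed strip. The mode, not yet normalized, is
\begin{equation}
g(t)=e^{t/2}G(t),\qquad G(t)=\frac2\pi\int_0^\infty S(x)\sin xt\,dx .
\label{equ:G}
\end{equation}
Plancherel's theorem on the real axis and, after a shift of the contour, on the edge of the strip gives
\begin{equation}
J_0:=\int_0^\infty G^2dt=\frac2\pi\int_0^\infty S(x)^2dx,\qquad
J_1:=\int_0^\infty G^2\cosh t\,dt=\frac2\pi\int_0^\infty\big|S(x+\tfrac i2)\big|^2dx .
\label{equ:J}
\end{equation}
In particular $g$ is square integrable, and $\langle g,s_E\rangle=S(E)$ by Fourier inversion.

We first estimate the norm of $g$. Note that $e^{\pi L}/2\leq NM\leq2e^{\pi L}$, and that $w=i\sinh\pi x$ at $z=x+i/2$. For $x>0$ it follows that
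\begin{equation}
0\leq1-R(x)\leq x^{-2}+8e^{\pi(L-x)},\qquad
\big|S(x+\tfrac i2)\big|^2\leq\frac{\min\{1,e^{2\pi(x-L)}\}}{x^2+9/4}.
\label{equ:Rbounds}
\end{equation}
The first bound, used for $x\geq L$, gives $J_0\geq2/(\pi L)-O(L^{-2})$. The second gives $J_1\leq2/(\pi L)+O(L^{-2})$. Since $\sinh^2t=(\cosh t-1)(\cosh t+1)$, the Cauchy--Schwarz inequality yields
\begin{equation}
\|g\|^2=J_1+\int_0^\infty G^2\sinh t\,dt\leq J_1+\sqrt{J_1^2-J_0^2}\leq\frac{2}{\pi L}\Big[1+O\big(L^{-1/2}\big)\Big].
\label{equ:norm}
\end{equation}
The wanted amplitude $C$ is the cosine transform of $G$, and so is fixed by the Kramers--Kronig relation. In subtracted form this reads
\begin{equation}
C(E)=\frac2\pi\int_0^\infty\frac{R(x)-R(E)}{x^2-E^2}\,dx .
\label{equ:KK}
\end{equation}
The integrand is nonnegative because $R$ increases with $|x|$. For $|E|\leq D$ we have $w\leq M$, so both $R(E)$ and $|S(E)|$ are at most $2^{-N}$. We keep only $x\geq L$ in equation~\ref{equ:KK} and use equation~\ref{equ:Rbounds} together with $L\leq2\ell$. This gives $C(E)\geq2/(\pi L)-O(L^{-2})$. Consequently, for all $|E|\leq D$,
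\begin{equation}
p\geq\frac{C^2}{\|g\|^2}\geq\frac{2}{\pi L}\Big[1-O\big(L^{-1/2}\big)\Big],\qquad
\mathcal I\leq\frac{S^2}{C^2}=O\big(\ell^24^{-\ell}\big).
\end{equation}
The last quantity is below $\varepsilon=e^{-\ell}$ for small $\varepsilon$, which proves the lower bound in equation~\ref{equ:main}.

For the upper bound, take any admissible eraser with $p(0)>0$ and the function $g$ of equation~\ref{equ:reduce}. Its amplitude $S(z)=\int_0^\infty g^*f\sin zt\,dt$ is analytic for $|\mathrm{Im}\,z|<1/2$ and satisfies $|S|\leq e^{-\ell/2}$ on $[-D,D]$. By the Cauchy--Schwarz inequality, $|S|\leq\sqrt L$ in the strip $|\mathrm{Im}\,z|\leq y_0:=(1-1/L)/2$. Analyticity forces $S$ to stay small beyond $D$, as we show by the usual two-constants argument. Consider
\begin{equation}
\omega(z)=\frac1{\pi y_0}\int_{-D}^{D}\ln\left|\coth\frac{\pi(z-s)}{4y_0}\right|ds .
\end{equation}
This function is bounded and continuous in the strip, harmonic off $[-D,D]$, and zero on the edges. It is at most one on the real axis, since $\int_{-\infty}^\infty\ln|\coth s|\,ds=\pi^2/4$. Thus $\ln|S|+\ell\omega/2$ is bounded above and subharmonic off $[-D,D]$, and it is at most $\ln\sqrt L$ on this interval and on the edges. The maximum principle for subharmonic functions that are bounded above \cite{Ransford} gives
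\begin{equation}
|S(x)|\leq\sqrt L\,e^{-\ell\omega(x)/2}.
\label{equ:twoconst}
\end{equation}
Let $x_0=L-\ln L$ and $D<x\leq x_0$. Then $(x-D)/2y_0\leq x-D+1$. With $\ln\coth s\geq2e^{-2s}$ and $\ell=e^{\pi(L-D)}$ we find
\begin{equation}
\ell\,\omega(x)\geq\frac{4\ell}{\pi^2}\big(1-e^{-2\pi D_0}\big)e^{-\pi(x-D)/2y_0}\geq\frac{4e^{-\pi}}{\pi^2}\big(1-e^{-2\pi D_0}\big)L^{\pi}.
\end{equation}
On $[0,D]$ we already know that $|S|\leq e^{-L/4}$. Hence $|S|\leq L^{-4}$ on all of $[0,x_0]$ when $L$ is large. Also $|S(x)|\leq\|s_x\|\leq\sqrt2\,x$, and the geometric mean of these two bounds gives $\int_0^{x_0}|S|\,dx/x=O(L^{-3/2})$. For $x>x_0$ we use the Cauchy--Schwarz inequality with $\int_0^\infty|S|^2dx=(\pi/2)\|gf\|^2\leq\pi/2$. Dirichlet's integral then yields
\begin{equation}
|C(0)|=\frac2\pi\left|\int_0^\infty\frac{S(x)}{x}\,dx\right|\leq\sqrt{\frac{2}{\pi x_0}}+O\big(L^{-3/2}\big).
\end{equation}
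By equation~\ref{equ:reduce}, $p(0)\leq|C(0)|^2/(1-\varepsilon)\leq(2/\pi L)[1+O(L^{-1}\ln L)]$. This completes the proof of equation~\ref{equ:main}. In particular, no which-path eraser of nonzero efficiency is exact on a whole interval of splittings, although the cost of approaching exactness is only doubly logarithmic.

The waveplate eraser has the merit that it needs no detector timing and leaves both photons free for further use. Our filters can be operated in the same way. Let $g$ be real and normalized, with a square integrable derivative. We separate the XX and X lines and send them through two filters, both synchronized to the laser, with the modes
\begin{equation}
u(t_1)=\sqrt\kappa\,e^{-\kappa t_1/2},\qquad
v(t_2)=\frac{\mu g(t_2)-g'(t_2)}{\|\mu g-g'\|},\qquad \mu=\frac{\kappa+\gamma}{2}.
\label{equ:uv}
\end{equation}
Since $\int_0^\infty e^{-\mu t_1}(\mu g-g')(t_1+t)\,dt_1=g(t)$, projecting equation~\ref{equ:state} on $u(t_1)v(t_2)$ gives exactly the polarization state of the triggered filter, for every $\mathcal H$. The efficiency is multiplied by $r=\kappa\gamma/[\mu^2+\mu g(0)^2+\|g'\|^2]$. The best choice of $\kappa$ and the resulting factor are
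\begin{equation}
\kappa=\sqrt{\gamma^2+2\gamma g(0)^2+4\|g'\|^2},\qquad r=\frac{2\gamma}{\gamma+g(0)^2+\kappa}.
\label{equ:r}
\end{equation}
The extra loss vanishes for a fast biexciton, $\gamma\to\infty$. Moreover, the photons leave in the fixed modes $u$ and $v$. Pairs from successive cascades are therefore indistinguishable in time and frequency, whereas the unfiltered cascade limits the indistinguishability to $\gamma/(\gamma+1)$ \cite{Schoell}.

For equation~\ref{equ:mode}, $g(0)^2=2$ and $\|g'\|^2=5/4+E_0^2$. A tuned QD then has a total efficiency of $0.25$ at $\gamma=2$ and $0.42$ at $\gamma=10$, while $r\simeq\gamma/E_0$ for a very large static FSS. For equation~\ref{equ:G}, $G(0)=1$ and the cosine transform of $G'$ is $R-1$. On the edge of the strip $R-1$ is bounded, and it is $O(x^{-2}+e^{\pi(L-x)})$ for $x\geq L$. As in equation~\ref{equ:J}, this gives $\int_0^\infty G'^2e^tdt=O(L)$. After normalization, $g(0)^2$ and $\|g'\|$ are both $O(L)$, so that $r\geq\gamma/[\gamma+O(L)]$. With laser timing alone and fixed $\gamma$ and $D$, the efficiency is therefore still at least of order $[\ln\ln(1/\varepsilon)]^{-2}$. We do not claim that this is optimal for laser timing.

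Mode filters can be realized with quantum pulse gates, where a shaped pump selects the mode that is frequency converted. A conversion efficiency of $87.7\,\%$ has been reported for ultrafast pulses \cite{Brecht}. Raman memories select modes of nanosecond pulses \cite{Munns}, which is closer to the time scale of QDs. Polarization independence requires the same filter in both arms of a polarization interferometer.

To estimate the benefit we follow Ref.~\onlinecite{Schimpf} and take $h$ to be Gaussian with standard deviation $\sigma_h=\tau_X/T_2^*$, where $T_2^*$ is the electron spin dephasing time. Equation~\ref{equ:filter} implies $p-1/2\geq(2h^2-5h^4)/(2+8E_0^2)$, so the mean triggered efficiency is at least $1/2$ for $\sigma_h^2\leq2/15$. It also implies $p\,\mathcal I\leq h^4/(2+8E_0^2)$, and $p\,\mathcal I\leq2h^6$ at $E_0=0$. The infidelity of the transmitted ensemble is thus at most $3\sigma_h^4/(1+4E_0^2)$, and at most $60\sigma_h^6$ for a tuned QD. For a tuned GaAs QD with $\tau_X=230\,\mathrm{ps}$ and $T_2^*=2.6\,\mathrm{ns}$ \cite{Schimpf}, the hyperfine error drops from about $1.5\times10^{-2}$ to below $3\times10^{-5}$. A time gate of the same efficiency leaves $1\times10^{-3}$. The InGaAs QD of Ref.~\onlinecite{Nassar} has $\tau_X=405\,\mathrm{ps}$ and a FSS of $8.8\,\mu\mathrm{eV}$. With the typical value $T_2^*=1.7\,\mathrm{ns}$, the leading term of equation~\ref{equ:wp} is $3.7\times10^{-3}$, while the filter leaves at most $3.2\times10^{-4}$.

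These figures cover the error due to the splitting only. Phonon dephasing, multi-pair emission, and the finite duration of the excitation pulse are outside the model. Reaching them also requires accurate modes: an error of norm $\theta$ in $g$ changes $S$ by up to $\theta\|s_E\|$. Unlike the waveplate eraser, mode-selective devices further need a nearly lifetime-limited line. A common shift $\nu$ of both X lines replaces $\pm E$ by $\nu\pm E$ in equation~\ref{equ:A}. To leading order this adds $4E^2\nu^2/(1+4E_0^2)^2$ to the infidelity of the triggered filter. For a tuned QD the addition is a fraction $2\nu^2$ of the original hyperfine error. The lossless schemes acquire an error of order $\nu^2$, and help only if this is smaller than their gain.

In conclusion, the random part of the exciton splitting can be erased after emission, without measuring it and without acting on the QD. A lossless mode-selective stage improves on the rotating-waveplate eraser for every static FSS and lifetime ratio, and a simple filter removes the leading hyperfine error altogether. Any infidelity $\varepsilon$ can be reached over a whole range of splittings and axes, at an efficiency that decreases only as $2/\ln\ln(1/\varepsilon)$, and this law is optimal among which-path erasers. The hyperfine limit on QD entanglement is thereby exchanged for a moderate loss and a requirement on the precision of the optics.

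\end{document}
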